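# Sharp symbol classes for pseudo-differential operators on Gelfand–Shilov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all symbols whose pseudo-differential operators are continuous on a Gelfand–Shilov space or on its dual. We then extend the continuity, invariance and composition theorems of Cappiello and Toft to strictly larger classes Γ[δ], in which each derivative may cost an extra factor δ|X|. The range of δ for continuity is optimal. In the isotropic case, so are the constants for composition and change of quantization. We also characterize Γ[0] by two maximality properties. The results cover Roumieu and Beurling spaces, anisotropic indices, weight sequences and the quasi-analytic range.

## 1. Known results and what is new

For a real $d\times d$ matrix $A$, let

$$\operatorname{Op}_A(a)f(x)=(2\pi)^{-d}\iint a(x-A(x-y),\xi)f(y)e^{i(x-y)\cdot\xi}\,dy\,d\xi .$$

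Cappiello and Toft [CT] consider symbols satisfying

$$|\partial^\alpha a(X)|\le Ch^{|\alpha|}\alpha!^s e^{r|X|^{1/s}},\qquad X\in\mathbb R^{2d},\tag{1.1}$$

either for some $h$ and every $r$, or for some $r$ and every $h$. They prove that the operators are continuous on $\mathcal S_s$ and $\mathcal S_s'$, respectively on $\Sigma_s$ and $\Sigma_s'$ (Theorems 4.10 and 4.11). They also prove that the classes are invariant under change of quantization (Theorem 4.1) and closed under composition (Theorem 4.14).

The strongest related results I know are these.

- Abdeljawad, Cappiello and Toft [ACT] extend the three conclusions to the anisotropic spaces $\mathcal S_s^\sigma$ and $\Sigma_s^\sigma$.
- Soloviev [S] proves continuity on Fourier-invariant spaces defined by general weight sequences.
- Rodino and Wahlberg [RW] prove that the Beurling class of [ACT] is microlocal.
- Following Hörmander [H], Cappiello and Schulz [CS] and Wahlberg [W] give sufficient conditions for mapping properties in terms of the wave front set of the kernel.

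The symbol classes in [ACT], [S] and [RW] are the direct analogues of (1.1). In the setting of [CT], we replace (1.1) by the weaker estimate

$$|(v\cdot\nabla)^k a(X)|\le C\,(hk^s+\delta'|X|)^k e^{r|X|^{1/s}},\qquad |v|=1,\quad \delta'>\delta .$$

The new results are the following.

1. All these symbols give continuous operators **if and only if** $\delta\max(\|A\|,\|I-A\|)<1$. Invariance and composition hold with optimal constants (Theorem 1).
2. For an arbitrary ultradistribution symbol, we give a necessary and sufficient condition for continuity (Theorem 2). Its sufficiency half is of the type found in [H, CS, W].
3. The class with $\delta=0$ is maximal in two natural senses. In the Roumieu case it is already strictly larger than the classes of [CT, ACT, S] (Theorem 3).
4. Theorem 4.12 of [CT], whose proof is left to the reader there, needs an additional hypothesis. We find the exact one (Theorem 4).

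## 2. Setting and statements

### Spaces

Let $(M_k)$ be a logarithmically convex sequence with $M_0=1$, with $M_{j+k}\le CL^{j+k}M_jM_k$ for some $L>1$, and with $m_k=M_k^{1/k}\to\infty$. The sequence $m_k$ is nondecreasing; put $m_0=m_1$. The function

$$\omega(t)=\log\sup_k t^k/M_k$$

is nonnegative and nondecreasing. It satisfies $\omega(t)/\log t\to\infty$ and $2\omega(t)\le\omega(Lt)+C$. Hence

$$\text{for every }N\text{ there is }\Lambda\text{ such that } N\omega(t)\le\omega(\Lambda t)+C. \tag{2.1}$$

We use these facts to absorb constant multiples of $\omega$ and powers of $t$. In the *Gevrey case* $M_k=k!$, the definitions below are unchanged if one reads $\omega(t)=t$ and $m_k=k$.

In a bracket [P | Q], P applies in the Roumieu case and Q in the Beurling case. Fix $s,\sigma>0$. Let $E$ be the space of $f\in C^\infty(\mathbb R^d)$ such that

$$\|f\|_h=\sup_{x,\alpha,\beta}\frac{|x^\alpha\partial^\beta f(x)|}{h^{|\alpha+\beta|}M_{|\alpha|}^sM_{|\beta|}^\sigma}<\infty\quad\text{for [some | every] }h>0,$$

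with its usual [inductive | projective] topology. We assume $E\ne\{0\}$.

Define $\mathcal E$ on $\mathbb R^{2d}$ in the same way, using $M^s$ for powers of $x$ and $\partial_\xi$, and $M^\sigma$ for powers of $\xi$ and $\partial_x$. Both spaces are reflexive and bornological. In the Roumieu case, each bounded set is bounded in one of the defining norms (see [S, §2]). Their antiduals are denoted by $E'$ and $\mathcal E'$.

The Gevrey case gives $E=[\mathcal S_s^\sigma\mid\Sigma_s^\sigma]$. The case $s=\sigma=1$ gives the Fourier-invariant spaces of [S].

Put $\Delta_t(x,\xi)=(t^sx,t^\sigma\xi)$, and define $\rho$ by $\rho(\Delta_tz)=t$ for $|z|=1$ and $t\ge0$. Thus $\rho(x,\xi)\asymp|x|^{1/s}+|\xi|^{1/\sigma}$, and $B_t=\{\rho\le t\}$ is an ellipsoid. With $J(y,\eta)=(\eta,-y)$ and $v=(v_1,v_2)\in\mathbb R^{2d}$, put

$$H_t(v)=\max_{Y\in B_t}v\cdot JY=(t^{2\sigma}|v_1|^2+t^{2s}|v_2|^2)^{1/2},\qquad \partial_v=v\cdot\nabla .$$

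### Symbols

The class $\Gamma$ of [CT, ACT, S] is defined by

$$|\partial_\xi^\alpha\partial_x^\beta a(X)|\le Ch^{|\alpha+\beta|}M^s_{|\alpha|}M^\sigma_{|\beta|}e^{\omega(r\rho(X))}\qquad[\exists h\,\forall r\mid\exists r\,\forall h].$$

**Definition.** For $\delta\ge0$, the class $\Gamma[\delta]$ consists of all smooth $a$ such that, for each $\delta'>\delta$,

$$|\partial_v^ka(X)|\le C\big(hH_{m_k}(v)+\delta'H_{\rho(X)}(v)\big)^ke^{\omega(r\rho(X))}\qquad[\exists h\,\forall r\mid\exists r\,\forall h], \tag{2.2}$$

with $C$ independent of $k,v,X$.

The class $\Gamma$ is exactly the class defined by (2.2) with $\delta'=0$. Indeed, for $j\le k$,

$$M_j\le m_k^j\le M_k/M_{k-j}\le CL^kM_j .$$

One direction now follows from the multinomial formula. The other follows by polarization, which costs a factor at most $e^k$. In particular $\Gamma\subset\Gamma[0]$.

Write

$$P_A=\operatorname{diag}(I-A,A^T),\qquad \nu_A=\max(\|A\|,\|I-A\|)=\|P_A\|=\|I-P_A\|,$$

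with Euclidean operator norms. Let $R_A=e^{i\langle AD_\xi,D_x\rangle}$, so that $\operatorname{Op}_A(a)=\operatorname{Op}_0(R_Aa)$. Let $a\#_Ab$ be the $A$-symbol of $\operatorname{Op}_A(a)\operatorname{Op}_A(b)$.

**Theorem 1 (sharp calculus).** The classes $\Gamma[\delta]$ increase strictly with $\delta$.

(a) If $\delta\nu_A<1$, then $\operatorname{Op}_A(a)$ is continuous on $E$ and on $E'$ for every $a\in\Gamma[\delta]$. If $\delta\nu_A\ge1$, continuity on $E$ fails for some $a\in\Gamma[\delta]$.

(b) For every $A$, the map $R_A$ is a bijection of $\Gamma[0]$, and $\Gamma[0]$ is an algebra under $\#_A$. If $\delta\nu_A<1$, then $\Gamma[\delta]$ is a bimodule over this algebra.

(c) Let $s=\sigma$. If $\delta\|A\|<1$ and $\delta_1,\delta_2<2$, then

$$R_A\Gamma[\delta]\subset\Gamma\Big[\frac{\delta}{1-\delta\|A\|}\Big],\qquad \Gamma[\delta_1]\#_{I/2}\Gamma[\delta_2]\subset\Gamma\Big[\frac{\delta_1+\delta_2}{1-\delta_1\delta_2/4}\Big].$$

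Neither index on the right can be lowered.

### The wave front set

On a product of copies of $\mathbb R^{2d}$, let $\Delta_t$ act on each factor, and let $\rho$ be the maximum over the factors. Call a measurable function $F$ on such a product

- *moderate* if $|F|\le Ce^{\omega(r\rho)}$ for [every | some] $r>0$;
- *rapid* if $|F|\le Ce^{-\omega(r\rho)}$ for [some | every] $r>0$.

A point $Z_0\neq0$ is *regular* for a moderate $F$ if, for [some | every] $r>0$, there is a neighbourhood of $Z_0$ on which

$$|F(\Delta_tZ)|\le Ce^{-\omega(rt)},\qquad t\ge1 .$$

Let $\operatorname{sing}F$ consist of all other points, **including the origin**. This set is invariant under $\Delta_t$.

For nonzero windows $\phi\in E$ and $\Phi\in\mathcal E$, put

$$\phi_{(x,\xi)}(y)=e^{iy\cdot\xi}\phi(y-x),\qquad \Phi_{X,Y}(U)=e^{iU\cdot JY}\Phi(U-X).$$

The short-time Fourier transforms of $u\in E'$ and $a\in\mathcal E'$ are $V_\phi u(z)=(u,\phi_z)$ and $V_\Phi a(X,Y)=(a,\Phi_{X,Y})$. Define

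$$\operatorname{WF}(u)=\operatorname{sing}V_\phi u,\qquad \operatorname{WF}(a)=\operatorname{sing}V_\Phi a .$$

These sets do not depend on the window (§3). In the Roumieu case the definition follows [H, CS]. In the Beurling case it differs from [RW, W] because the neighbourhood may depend on $r$. We use this freedom to prove necessity in the next theorem.

**Theorem 2 (all symbols of continuous operators).** Let $a\in\mathcal E'$.

(a) $\operatorname{Op}_A(a)$ maps $E$ continuously into $E$ if and only if $\operatorname{WF}(a)$ contains no point $(P_AY,Y)$ with $Y\ne0$.

(b) It extends to a continuous operator on $E'$ if and only if $\operatorname{WF}(a)$ contains no point $((P_A-I)Y,Y)$ with $Y\ne0$.

(c) Both properties hold for every $A$ if and only if $\operatorname{WF}(a)$ contains no nonzero point $((x,\xi),(y,\eta))$ satisfying

$$x\cdot\eta+\xi\cdot y=\pm\, y\cdot\eta,\qquad (y=0\Rightarrow x=0),\qquad(\eta=0\Rightarrow\xi=0).$$

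Part (c) identifies the largest class for which the continuity theorems 4.10 and 4.11 of [CT] hold.

**Theorem 3 (maximality).** For $a\in\mathcal E'$, the following are equivalent.

(i) $a\in\Gamma[0]$.

(ii) For every $A$, the operator $\operatorname{Op}_A(a)$ is continuous on $E$ and $E'$, and $\operatorname{WF}(\operatorname{Op}_A(a)u)\subset\operatorname{WF}(u)$ for all $u\in E'$.

If $s=\sigma$, they are also equivalent to:

(iii) $\operatorname{Op}_0(a\circ\chi)$ is continuous on $E$ for every $\chi\in GL(2d,\mathbb R)$.

In the Beurling case $\Gamma[0]=\Gamma$. In the Roumieu case $\Gamma[0]\supsetneq\Gamma$.

Finally, take the Gevrey case with $s=\sigma>1/2$. For $h,r>0$, let $\Gamma_{h,r}$ consist of all smooth $a$ such that

$$|\partial_v^ka(X)|\le Ch'^kk!^se^{r'|X|^{1/s}},\qquad |v|=1,$$

for all $h'>h$ and $r'>r$. The union of these classes is the class $\Gamma^\infty_{1,s}$ of [CT].

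Theorem 4.12 there asserts that all these symbols give operators from $\Sigma_s$ to $\mathcal S_s$. However, $a=e^{-ix\cdot\xi}$ lies in $\Gamma^\infty_{1,s}$, and $\operatorname{Op}_0(a)f$ is the constant $f(0)$. The correct statement is as follows.

**Theorem 4.** $\operatorname{Op}_A(a):\Sigma_s\to\mathcal S_s$ is continuous for all $a\in\Gamma_{h,r}$ if and only if $\nu_Ah(r/s)^s<1$. In that case the operators also extend continuously from $\mathcal S_s'$ to $\Sigma_s'$.

## 3. Singular sets

We use the following standard facts; see [GZ, ACT] for the Gevrey case. They hold equally for $\mathcal E$.

**(F1)** $\|\phi_z\|_h\le Ce^{\omega(r\rho(z))}$, with quantifiers $[\forall r\,\exists h\mid\forall h\,\exists r]$.

**(F2)** $V_\phi u$ is moderate for $u\in E'$. It is rapid for $u\in E$, uniformly on bounded sets.

**(F3)** The integral $\int F(z)\phi_z\,dz$ converges weakly in $E'$ if $F$ is moderate, and in $E$ if $F$ is rapid. Uniformly rapid families give bounded subsets of $E$. Moreover $u=c_\phi\int V_\phi u(z)\phi_z\,dz$.

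For completeness, here is the argument. Leibniz' rule and $|x|^k\le h^kM_k^se^{s\omega((|x|/h)^{1/s})}$, with its analogue for $\xi$, give (F1). This gives moderateness and the assertions about rapid $F$. For $f\in E$, binomial expansion and integration by parts give

$$|x^\alpha V_\phi f|\le Ch^{|\alpha|}M^s_{|\alpha|},\qquad |\xi^\beta V_\phi f|\le Ch^{|\beta|}M^\sigma_{|\beta|}$$

for [some | every] $h$. Optimizing in $\alpha,\beta$ gives rapid decay, and hence weak convergence for moderate $F$. The inversion formula holds in $L^2$, hence in $E$, and by duality in $E'$.

Three rules for moderate functions follow from the definitions and (2.1).

**(R1)** $\operatorname{sing}(FG)\subset\operatorname{sing}F\cap\operatorname{sing}G$.

**(R2)** If $\ell$ is linear and commutes with the dilations, then $F\circ\ell$ is moderate and $\operatorname{sing}(F\circ\ell)\subset\ell^{-1}(\operatorname{sing}F)$. Equality holds if $\ell$ is invertible.

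**(R3)** If $\Omega$ is closed and dilation invariant, and $\Omega\cap\operatorname{sing}F=\{0\}$, then $F$ is rapid on $\Omega$. To see this, cover the compact set $\Omega\cap\{\rho=1\}$ by finitely many neighbourhoods.

In the next two lemmas, each variable ranges over a product of copies of $\mathbb R^{2d}$.

**Lemma 5.** Let $K(w,z)$ be moderate. Then $\operatorname{sing}K$ contains no point $(w,0)$ with $w\neq0$ if and only if

$$|K(w,z)|\le Ce^{\omega(p\rho(z))-\omega(q\rho(w))}\qquad[\forall p\,\exists q\mid\forall q\,\exists p],\tag{3.1}$$

where $p,q>0$.

*Proof.* Assume (3.1), and let $w_0\ne0$. Near $(w_0,0)$ we have $Lp\rho(z)\le q\rho(w_0)/2\le q\rho(w)$. There

$$|K(\Delta_tw,\Delta_tz)|\le Ce^{-\frac12\omega(qt\rho(w_0)/2)},$$

so $(w_0,0)$ is regular.

Conversely, by compactness of $\{\rho(w)=1\}$, for [some | every] $r$ there is $\varepsilon\in(0,1)$ such that $|K|\le Ce^{-\omega(r\rho(w))}$ when $\rho(z)\le\varepsilon\rho(w)$. Elsewhere, the moderate bound $|K|\le Ce^{\omega(r'\rho)}$ gives

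$$|K(w,z)|e^{\omega(q\rho(w))}\le Ce^{\omega(L\max(r',q)\rho(z)/\varepsilon)}.$$

In the Roumieu case, take $r'=q=\min(r,\varepsilon p/L)$. In the Beurling case, take $r=q$ and $p=L\max(r',q)/\varepsilon$. ∎

**Lemma 6.** Let $K(w,z)$ and $F(z,z')$ be moderate; the variable $z'$ may be absent. Suppose that $\operatorname{sing}K$ contains no point $(0,z)$ with $z\ne0$. Then

$$G(w,z')=\int|K(w,z)F(z,z')|\,dz$$

is moderate. For each $(w,z')\in\operatorname{sing}G$, there is $z$ with $(w,z)\in\operatorname{sing}K$ and $(z,z')\in\operatorname{sing}F$.

*Proof.* By (R1) and (R2), a singular point of $KF$ satisfies $(w,z)\in\operatorname{sing}K$ and $(z,z')\in\operatorname{sing}F$. None has $w=z'=0$ and $z\ne0$. Lemma 5 therefore gives

$$|KF|\le Ce^{\omega(p\rho(w,z'))-\omega(q\rho(z))},$$

and $G$ is moderate. Fix one such pair $p,q$.

Suppose no $z$ as in the statement exists for $(w_0,z_0')$. Consider $G(\Delta_tw,\Delta_tz')$ with $(w,z')$ in a bounded neighbourhood of this point. Given $r$, the region $\rho(z)\ge Rt$ contributes at most

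$$Ce^{\omega(Cpt)-\frac12\omega(qRt)}\le Ce^{-\omega(rt)}$$

if $R$ is large.

The points $(w_0,z,z_0')$ with $\rho(z)\le R$ form a compact set of regular points of $KF$. After shrinking the neighbourhood, the region $\rho(z)\le Rt$ therefore contributes at most a power of $t$ times $Ce^{-\omega(r't)}$, for [some | every] $r'$. Hence $(w_0,z_0')$ is regular for $G$. ∎

By inversion, $|V_\psi u(w)|\le C\int|V_\psi\phi(w-z)||V_\phi u(z)|\,dz$. By (R2), the first factor is singular only on $w=z$. Lemma 6 shows that WF is independent of the window.

Our examples are lacunary sums of wave packets, a classical device used for instance in [CS]. Write $O(z)=\{\Delta_tz:t\ge0\}$.

**Lemma 7.** Let $z_j\to z_0\ne0$, $t_{j+1}\ge2t_j\ge2$ and $|c_j|=1$. Put $\zeta_j=\Delta_{t_j}z_j$. Then $u=\sum c_j\phi_{\zeta_j}$ lies in $E'$, and $\operatorname{WF}(u)=O(z_0)$. For some $c>0$,

$$\sum_{i\ne j}|(\phi_{\zeta_i},\phi_{\zeta_j})|\le Ce^{-\omega(ct_j)}.\tag{3.2}$$

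The same holds for sums of the packets $\Phi_{X,Y}$ in $\mathcal E'$.

*Proof.* The series converges weakly by (F2), and finitely many terms do not affect the assertions. Let $z^*\notin O(z_0)$. By homogeneity and compactness,

$$\rho(\Delta_tz-\Delta_\tau z')\ge c\max(t,\tau)$$

for $z$ near $z^*$ and $z'$ near $z_0$. Hence, for [some | every] $r$,

$$|V_\phi u(\Delta_tz)|\le C\sum_je^{-\omega(r\max(t,t_j))}\le Ce^{-\frac12\omega(rt)}.$$

So $z^*$ is regular. Likewise $\rho(\zeta_i-\zeta_j)\ge c\max(t_i,t_j)$ for large $i\ne j$, which gives (3.2). Thus $|V_\phi u(\zeta_j)|\to\|\phi\|_{L^2}^2$, and $z_0\in\operatorname{WF}(u)$. ∎

## 4. Proof of Theorem 2

From now on $\|\phi\|_{L^2}=1$. The operator $\operatorname{Op}_A(a):E\to E'$ is defined by $(\operatorname{Op}_A(a)f,g)=(a,W_A(g,f))$, where

$$W_A(g,f)(x,\xi)=(2\pi)^{-d}\int g(x+Ay)\overline{f(x-(I-A)y)}e^{-iy\cdot\xi}\,dy .$$

The map $W_A:E\times E\to\mathcal E$ is continuous: it is a tensor product, followed by a linear change of variables and a partial Fourier transform.

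Take $g=\phi_w$ and $f=\phi_z$. Substitute $y=y'+w_1-z_1$ and $x=x'+(I-A)w_1+Az_1$. With $\Phi=W_A(\phi,\phi)$, this gives

$$W_A(\phi_w,\phi_z)=c\,\Phi_{X,Y},\qquad |c|=1,\quad Y=w-z,\quad X=z+P_AY .$$

So the Gabor matrix $K_T(w,z)=(T\phi_z,\phi_w)$ of $T=\operatorname{Op}_A(a)$ satisfies the familiar identity (cf. [G])

$$|K_T(w,z)|=|V_\Phi a(z+P_A(w-z),\,w-z)|.\tag{4.1}$$

By (R2),

$$(w,z)\in\operatorname{sing}K_T\iff(z+P_A(w-z),\,w-z)\in\operatorname{WF}(a).\tag{4.2}$$

By Moyal's identity, the operator $f\mapsto(f,\phi_z)\phi_w$ has $A$-symbol $(2\pi)^dW_A(\phi_w,\phi_z)$. By (F3), every continuous $T:E\to E'$ with moderate Gabor matrix therefore has an $A$-symbol in $\mathcal E'$, namely a constant times $\iint K_T(w,z)W_A(\phi_w,\phi_z)\,dw\,dz$. The symbol is unique by (4.1).

**(a)** By (4.2) and Lemma 5, the stated condition is equivalent to (3.1) for $K_T$. Assume (3.1). The formula

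$$V_\phi(Tf)(w)=c_\phi\int K_T(w,z)V_\phi f(z)\,dz\tag{4.3}$$

and (F2), (F3) show that $T$ maps bounded subsets of $E$ to bounded subsets of $E$. So $T$ is continuous.

Conversely, let $T$ be continuous on $E$. In the Roumieu case, (F1) shows that $\{e^{-\omega(p\rho(z))}\phi_z:z\in\mathbb R^{2d}\}$ is bounded in $E$ for each $p$. Its image is bounded, and (F2) gives (3.1). In the Beurling case, for each $q$ there is $h$ such that

$$\sup_w e^{\omega(q\rho(w))}|V_\phi(Tf)(w)|\le C\|f\|_h .$$

Take $f=\phi_z$ and use (F1).

**(b)** By reflexivity, $T$ extends continuously to $E'$ exactly when its formal adjoint $T^*$ is continuous on $E$. Since $K_{T^*}(w,z)=\overline{K_T(z,w)}$, the proof of (a) shows that this happens exactly when $\operatorname{sing}K_T$ contains no point $(0,z)$ with $z\neq0$. Now apply (4.2). In this case (4.3) also holds for $f\in E'$, because $T^*\phi_w\in E$.

**(c)** The equations $Ay=p$, $A^T\eta=q$ have a solution $A$ exactly when

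$$p\cdot\eta=y\cdot q,\qquad(y=0\Rightarrow p=0),\qquad(\eta=0\Rightarrow q=0).$$

Necessity is clear, and so is sufficiency when $y$ or $\eta$ vanishes. Otherwise take

$$A=\frac{py^T}{|y|^2}+\frac{\eta q^T}{|\eta|^2}-\frac{(p\cdot\eta)\,\eta y^T}{|y|^2|\eta|^2}.$$

Apply this with $(p,q)=(y-x,\xi)$ for (a), and with $(p,q)=(-x,\xi+\eta)$ for (b). ∎

## 5. Derivative estimates and the wave front set

The key step is to translate (2.2) into geometry without any loss in $\delta$. Put

$$C_\delta=\{(X,Y):Y\in\delta B_{\rho(X)}\}.$$

Then $C_0=\{Y=0\}$. If $s=\sigma$, then $C_\delta=\{|Y|\le\delta|X|\}$.

**Proposition 8.** $\Gamma[\delta]=\{a\in\mathcal E':\operatorname{WF}(a)\subset C_\delta\}$.

*Proof.* Put $\mu=\max(s,\sigma)$. By the definition of $\mathcal E$ and the multinomial formula,

$$\Psi_h(U)=\sup_{k\ge0,\ v\ne0}\frac{|\partial_v^k\Phi(U)|}{(hH_{m_k}(v))^k}$$

is rapid for [some | every] $h$.

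**From derivatives to WF.** Let $a\in\Gamma[\delta]$. It is a moderate function, so it lies in $\mathcal E'$. Let $(X_0,Y_0)\notin C_\delta$. Separating $Y_0$ from the convex set $\delta B_{\rho(X_0)}$, we find $v^0$, $\delta'>\delta$, $b>\rho(X_0)$ and $\theta$ with

$$\delta'H_b(v^0)<\theta<1<v^0\cdot JY_0 .$$

Choose $\varepsilon>0$ and a bounded neighbourhood of $(X_0,Y_0)$ on which $v^0\cdot JY\ge1$, and on which $\rho(X+U)\le b$ whenever $\rho(U)\le\varepsilon$.

Let $\gamma>0$ be a parameter. For large $t$, choose $k\geq 1$ with $e^{\omega(\gamma t)}=(\gamma t)^k/M_k$. Then

$$m_k\le\gamma t,\qquad \lambda^k\le e^{\omega(\lambda\gamma t)}\quad(\lambda>0),\tag{5.1}$$

$$k\log L\ge\omega(\gamma t)-\omega(\gamma t/L)\ge\tfrac12\omega(\gamma t)-C.\tag{5.2}$$

Put $v=(t^{-\sigma}v^0_1,t^{-s}v^0_2)$. Then $v\cdot J\Delta_tY\ge1$ and $H_{t\tau}(v)=H_\tau(v^0)$. Integrate by parts $k$ times in the direction $v$, and use Leibniz' rule. If $\Psi_h\le Ce^{-\omega(q\rho)}$, we obtain

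$$|V_\Phi a(\Delta_tX,\Delta_tY)|\le Ct^{d(s+\sigma)}\int \beta(U)^k\,e^{\omega(rt\rho(X+U))-\omega(qt\rho(U))}\,dU,$$

where $\beta(U)=2hH_\gamma(v^0)+\delta'H_{\rho(X+U)}(v^0)$. We impose

$$2hH_\gamma(v^0)\le\theta-\delta'H_b(v^0),\qquad\gamma\ge\Lambda r,\qquad q\ge\Lambda\gamma,\tag{5.3}$$

where $\Lambda$ is a large constant independent of $h,r,q,\gamma$.

For $\rho(U)\le\varepsilon$ we have $\beta\le\theta$. By (5.2), the integrand is at most

$$Ce^{\omega(rbt)-c\,\omega(\gamma t)}\le Ce^{-\frac c2\omega(\gamma t)},\qquad c=\frac{|\log\theta|}{2\log L}.$$

For $\rho(U)\ge\varepsilon$ we have $\rho(X+U)\le N\rho(U)$ and $\beta\le(N\rho(U))^\mu$, with $N$ independent of $h,r,q,\gamma$. By (5.1), the integrand is at most

$$e^{\mu\omega(N\gamma t\rho(U))+\omega(Nrt\rho(U))-\omega(qt\rho(U))}\le Ce^{-\frac12\omega(qt\rho(U))}.$$

Its integral over this region is $O(e^{-\frac14\omega(q\varepsilon t)})$.

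It remains to arrange (5.3). In the Roumieu case, $h$ and $q$ are given; choose $\gamma$ small and then $r$ small. In the Beurling case, $r$ is given; take $\gamma$ arbitrarily large, then $q$ large and $h$ small. In both cases $(X_0,Y_0)$ is regular.

**From WF to derivatives.** Let $\operatorname{WF}(a)\subset C_\delta$ and $\delta'>\delta$. There is no singular point $(0,Y)$ with $Y\ne0$. By Lemma 5, the inversion integral for $a$ and all its differentiated versions converge locally uniformly. Thus $a$ is smooth, and

$$|\partial_v^ka(U)|\le C\iint\big(|v\cdot JY|+hH_{m_k}(v)\big)^kG(U,X,Y)\,dX\,dY,$$

where $G=|V_\Phi a(X,Y)|\Psi_h(U-X)$.

First consider the region $Y\in\delta'B_{\rho(U)}$. There

$$|v\cdot JY|\le\delta'H_{\rho(U)}(v),\qquad \rho(X,Y)\le N\max(\rho(U),\rho(U-X)).$$

Use $|V_\Phi a|\le Ce^{\omega(r_0\rho)}$, where $r_0$ is [arbitrarily small | fixed]. The $Y$-region has volume $C\rho(U)^{d(s+\sigma)}$, and $\Psi_h$ is rapid. So this part of the integral satisfies (2.2) with $r=LNr_0$.

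The rest lies in $\Omega=\{(U,X,Y):\rho(Y/\delta')\ge\rho(U)\}$. By (R1) and (R2), singular points of $G$ have $U=X$ and $(X,Y)\in C_\delta$. Only the origin among them lies in $\Omega$. By (R3),

$$G\le Ce^{-\omega(q\rho(X,Y))}\quad\text{on }\Omega,\quad\text{for [some | every] }q .$$

For $k\ge1$ and $p>0$, the definition of $\omega$ gives $p\tau\le m_ke^{\omega(p\tau)/k}$. Hence

$$H_\tau(v)\le\max(p^{-s},p^{-\sigma})\,e^{\mu\omega(p\tau)/k}H_{m_k}(v).\tag{5.4}$$

Apply this to $|v\cdot JY|\le H_{\rho(Y)}(v)$. Take $p=q/\Lambda$, with $\Lambda$ chosen so that $\mu\omega(p\tau)\le\frac12\omega(q\tau)+C$. The remaining part of the integral is then at most

$$C\big(h+\max(p^{-s},p^{-\sigma})\big)^kH_{m_k}(v)^k .$$

This bound also holds for $k=0$. In the Beurling case, $h$ and $1/p$ can be taken arbitrarily small. This proves (2.2). ∎

The constant $N$ in the second half can be chosen uniformly for bounded $\delta'$. In the Beurling case, one $r$ therefore works for all $\delta'\in(\delta,\delta+1]$.

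**Example.** Take the Gevrey case with $s=\sigma$, and let $Q\neq0$ be real and symmetric. For $a=e^{iX\cdot QX/2}$, the modulus $|V_\Phi a(X,Y)|$ is a nonzero rapid function of $JY-QX$. So $\operatorname{WF}(a)=\{JY=QX\}$, and $a\in\Gamma[\delta]$ exactly when $\delta\ge\|Q\|$. None of these symbols lies in $\Gamma$.

## 6. Proof of Theorem 1

Strict monotonicity follows from Proposition 8 and Lemma 7.

**(a)** Let $P$ be $P_A$ or $P_A-I$, and suppose $(PY,Y)\in C_\delta$ with $Y\ne0$. Then $PY\ne0$. After a dilation we may assume $|PY|=1$, and then $|Y|\le\delta$. This forces $1\le\delta\nu_A$. So Proposition 8 and Theorem 2 give continuity when $\delta\nu_A<1$.

If $\delta\nu_A\ge1$, choose $Y$ with $|Y|=1/\nu_A$ and $|P_AY|=1$. Lemma 7 gives a symbol with $\operatorname{WF}(a)=O(P_AY,Y)\subset C_\delta$. It lies in $\Gamma[\delta]$ and violates the condition of Theorem 2(a).

**(b)** Apply (4.2) to both sides of $\operatorname{Op}_A(a)=\operatorname{Op}_0(R_Aa)$. This gives

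$$\operatorname{WF}(R_Aa)=\{(X+\tilde AY,Y):(X,Y)\in\operatorname{WF}(a)\},\qquad\tilde A=\operatorname{diag}(A,-A^T).\tag{6.1}$$

Hence $R_A$ and its inverse $R_{-A}$ preserve $\Gamma[0]$.

Let $T_1,T_2$ be continuous on $E$ and $E'$. By (4.3),

$$K_{T_1T_2}(w,z')=c_\phi\int K_{T_1}(w,z)K_{T_2}(z,z')\,dz .$$

By Lemma 6 this function is moderate, so $T_1T_2$ has a symbol in $\mathcal E'$. The same lemma gives the inclusion of relations

$$\operatorname{sing}K_{T_1T_2}\subset\operatorname{sing}K_{T_1}\circ\operatorname{sing}K_{T_2}.\tag{6.2}$$

A symbol lies in $\Gamma[0]$ exactly when $\operatorname{sing}K_T$ lies in the diagonal. Composing with such an operator, on either side, cannot enlarge the singular set. Proposition 8 now gives the algebra and bimodule assertions.

**(c)** If $|Y|\le\delta|X|$, then $|X+\tilde AY|\ge(1-\delta\|A\|)|X|$. With (6.1), this proves the first inclusion. For sharpness, choose $|X|=1$ and $|Y|=\delta$ with $\tilde AY=-\delta\|A\|X$, and apply Lemma 7 to $(X,Y)$.

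For the second inclusion, associate to each $w\in\mathbb R^{2d}\setminus\{0\}$ the unit vector

$$\psi_w(\tau)=\sqrt2\,e^{-\tau|w|^2}w\quad\text{in }L^2((0,\infty);\mathbb R^{2d}).$$

The angle $\vartheta(w,z)$ between $\psi_w$ and $\psi_z$ obeys the triangle inequality. It satisfies

$$\cos\vartheta(w,z)=\frac{2w\cdot z}{|w|^2+|z|^2},\qquad\tan\frac{\vartheta(w,z)}2=\frac{|w-z|}{|w+z|}.$$

For $A=I/2$, formula (4.2) has $X=(w+z)/2$ and $Y=w-z$. Let $T_j$ have Weyl symbol in $\Gamma[\delta_j]$. Since $\delta_j<2$, every nonzero $(w,z)\in\operatorname{sing}K_{T_j}$ has $w\ne0$, $z\ne0$, and

$$\vartheta(w,z)\le\vartheta_j:=2\arctan(\delta_j/2)<\pi/2 .$$

By (6.2), every nonzero $(w,z')\in\operatorname{sing}K_{T_1T_2}$ has both components nonzero and $\vartheta(w,z')\le\vartheta_1+\vartheta_2$. So the Weyl symbol of $T_1T_2$ lies in $\Gamma[\delta]$, where

$$\delta=2\tan\frac{\vartheta_1+\vartheta_2}2=\frac{\delta_1+\delta_2}{1-\delta_1\delta_2/4}.$$

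This is the addition law familiar from Mehler's formula for the harmonic oscillator.

For sharpness, take coplanar unit vectors $w,z,z'$ with consecutive angles $\vartheta_1,\vartheta_2$ and total angle $\vartheta_1+\vartheta_2$. Put $w_j=\Delta_{2^j}w$, and define $z_j,z_j'$ likewise. Let

$$T_1=\sum_j(\,\cdot\,,\phi_{z_j})\phi_{w_j},\qquad T_2=\sum_j(\,\cdot\,,\phi_{z_j'})\phi_{z_j}.$$

By §4, their Weyl symbols are lacunary sums as in Lemma 7. So they lie in $\Gamma[\delta_1]$ and $\Gamma[\delta_2]$. By (3.2), both $T_2\phi_{z_j'}$ and $T_1^*\phi_{w_j}$ equal $\phi_{z_j}+o(1)$ in $L^2$. Hence $K_{T_1T_2}(w_j,z_j')\to1$, so $(w,z')$ is singular. Since $\vartheta(w,z')=\vartheta_1+\vartheta_2$, the index cannot be lowered. ∎

## 7. Proof of Theorem 3

**(i) ⇒ (ii).** Continuity is Theorem 1(a). Since $\operatorname{sing}K_T$ lies in the diagonal, (4.3) and Lemma 6 give the wave front inclusion.

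**(ii) ⇒ (i).** Suppose $(X,Y)\in\operatorname{WF}(a)$, where $X=(x,\xi)$ and $Y=(y,\eta)\ne0$. If $y\ne0$, choose $A$ with $(I-A)y=x$. Otherwise choose $A$ with $A^T\eta=\xi$. Put

$$T=\operatorname{Op}_A(a),\qquad z=X-P_AY,\qquad w=z+Y .$$

One of the two $\mathbb R^d$-components of $z$ vanishes, while the same component of $w$ does not. Thus $w\notin O(z)$. By (4.2), $(w,z)\in\operatorname{sing}K_T$. Continuity on $E$ forces $z\ne0$.

Since $(w,z)$ is singular, there are $(w_j,z_j)\to(w,z)$ and $t_{j+1}\ge2t_j\ge2$ with

$$|K_T(\Delta_{t_j}w_j,\Delta_{t_j}z_j)|\ge e^{-\omega(r_jt_j)},\qquad[\,r_j\to0\mid r_j\text{ constant}\,].$$

Let $\epsilon_j$ be independent uniform random signs, and put $u=\sum\epsilon_j\phi_{\Delta_{t_j}z_j}$. By Lemma 7, $\operatorname{WF}(u)=O(z)$. Moreover

$$V_\phi(Tu)(\Delta_{t_j}w_j)=\sum_i\epsilon_iK_T(\Delta_{t_j}w_j,\Delta_{t_i}z_i).$$

The series converges absolutely because $T^*$ maps $E$ into $E$.

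Fix all signs except $\epsilon_j$. For at least one value of $\epsilon_j$, the modulus of the sum is at least that of its $j$-th term. So the event

$$|V_\phi(Tu)(\Delta_{t_j}w_j)|\ge e^{-\omega(r_jt_j)}$$

has probability at least $1/2$. By the reverse Fatou lemma, for some choice of signs it occurs for infinitely many $j$. Then $w\in\operatorname{WF}(Tu)\setminus\operatorname{WF}(u)$, contradicting (ii). Hence $\operatorname{WF}(a)\subset C_0$.

**(i) ⇔ (iii) when $s=\sigma$.** By its definition, $\Gamma[0]$ is invariant under linear changes of variables. So (i) implies (iii).

Conversely, suppose $(X,Y)\in\operatorname{WF}(a)$ with $Y\ne0$. Choose $Y'=(y',\eta')\ne0$ with $y'\cdot\eta'=X\cdot JY$, and with $y'=0$ exactly when $X=0$. Put $X'=P_0Y'=(y',0)$.

The covectors $JY$ and $JY'$ are nonzero. The vectors $X$ and $X'$ are both zero or both nonzero, and $X'\cdot JY'=X\cdot JY$. Hence some $\chi\in GL(2d,\mathbb R)$ satisfies $\chi X'=X$ and $\chi^TJY=JY'$. Changing variables, with the window $\Phi\circ\chi$, gives $(X',Y')\in\operatorname{WF}(a\circ\chi)$. By Theorem 2(a), (iii) fails.

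**The Beurling case.** Let $a\in\Gamma[0]$. As noted after Proposition 8, (2.2) holds with one $r$ for all $h>0$ and $0<\delta'\le1$. By (5.4) with $p=1$,

$$|\partial_v^ka(X)|\le C(h+\delta')^kH_{m_k}(v)^ke^{\mu\omega(\rho(X))+\omega(r\rho(X))}.$$

Since $h+\delta'$ is arbitrarily small, $a\in\Gamma$.

**The Roumieu case.** Take $\|\Phi\|_{L^2}=1$, $|X_0|=1$, $Y_0=(0,e_1)$ and $t_j=2^j$. Let $\varepsilon_j\in\{1,\frac12,\frac13,\dots\}$ take each value infinitely often. Define

$$a=\sum_je^{-\omega(\varepsilon_j^2t_j)}\Phi_{Z_j},\qquad Z_j=(\Delta_{t_j}X_0,\ \Delta_{\varepsilon_jt_j}Y_0).$$

If $Y\ne0$, the continuous function

$$\max\big(\varepsilon^2\tau,\ \rho(\Delta_tX-\Delta_\tau X_0),\ \rho(\Delta_tY-\Delta_{\varepsilon\tau}Y_0)\big)$$

has no zero with $t,\tau\ge0$, $\max(t,\tau)=1$ and $0\le\varepsilon\le1$. Indeed, a zero would force $\varepsilon\tau=0$, then $t=0$, then $\tau=0$. By homogeneity, the function is at least $c\max(t,\tau)$, locally uniformly in $(X,Y)$.

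So the $j$-th term of $V_\Phi a(\Delta_tX,\Delta_tY)$ is $O(e^{-\omega(c'\max(t,t_j))})$. Summing gives $\operatorname{WF}(a)\subset C_0$, that is, $a\in\Gamma[0]$.

The first components of the $Z_j$ are separated as in Lemma 7, so (3.2) holds for these packets. Fix a large integer $l$. For all large $j$ with $\varepsilon_j=1/l$, it follows that

$$|V_\Phi a(Z_j)|\ge\tfrac12e^{-\omega(t_j/l^2)} .$$

Suppose $a\in\Gamma$. Integration by parts in $x_1$ gives, for one $h$ and all $r$ and $k$,

$$\tau^{\sigma k}|V_\Phi a(X,\Delta_\tau Y_0)|\le C_rh^kM_k^\sigma e^{\omega(r\rho(X))}.$$

Optimize in $k$, take $r=l^{-2}$, and evaluate at $Z_j$. We obtain

$$\sigma\,\omega(h^{-1/\sigma}t_j/l)\le2\omega(t_j/l^2)+C_l$$

for infinitely many $j$. For large $l$ this contradicts (2.1). Hence $a\notin\Gamma$. ∎

## 8. Proof of Theorem 4

Take $E=\Sigma_s$, so that the windows are of Beurling type. We use the inequality

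$$|X+U|^{1/s}\le(1+\varepsilon)|X|^{1/s}+C_\varepsilon|U|^{1/s}.\tag{8.1}$$

Let $a\in\Gamma_{h,r}$. Integration by parts in the direction $JY/|Y|$, Leibniz' rule and (8.1) give

$$|Y|^k|V_\Phi a(X,Y)|\le Ch'^kk!^se^{r'|X|^{1/s}}$$

for all $h'>h$ and $r'>r$. Since $\sup_k\lambda^k/k!\ge\varepsilon e^{(1-\varepsilon)\lambda}$ for $0<\varepsilon<1$, we get, again for all $h'>h$ and $r'>r$,

$$|V_\Phi a(X,Y)|\le C\exp\big(r'|X|^{1/s}-s(|Y|/h')^{1/s}\big).$$

Insert $X=P_Aw+(I-P_A)z$ and $Y=w-z$. The condition $\nu_Ah(r/s)^s<1$ says that $r\nu_A^{1/s}<sh^{-1/s}$. Under this condition, (4.1) and (8.1) give $p,q>0$ such that $T=\operatorname{Op}_A(a)$ satisfies

$$|K_T(w,z)|+|K_T(z,w)|\le Ce^{p|z|^{1/s}-q|w|^{1/s}} .$$

By (4.3) and (F3), both $T$ and $T^*$ map bounded subsets of $\Sigma_s$ to bounded subsets of $\mathcal S_s$. This proves continuity. The extension follows by duality.

Conversely, suppose $\nu_Ah(r/s)^s\ge1$. Choose a unit vector $w$ with $|P_Aw|=\nu_A$. Put $Y_j=\Delta_{2^j}w$ and $X_j=P_AY_j$, and define

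$$Tf=(f,\phi)\sum_j\phi_{Y_j}.$$

By (3.2), $V_\phi(T\phi)(Y_j)\to1$. So $T\phi$ is not even a Schwartz function.

By §4, the $A$-symbol of $T$ is $a=(2\pi)^d\sum c_j\Phi_{X_j,Y_j}$ with $|c_j|=1$. Since $|Y_j|=|X_j|/\nu_A$, our assumption gives

$$|Y_j|^l\le h^ll!^se^{s(|Y_j|/h)^{1/s}}\le h^ll!^se^{r|X_j|^{1/s}},\qquad l\ge0 .$$

For $|v|=1$ and all $\varepsilon,q>0$, Leibniz' rule now gives

$$|\partial_v^ka(U)|\le C(h+\varepsilon)^kk!^s\sum_je^{r|X_j|^{1/s}-q|U-X_j|^{1/s}} .$$

Given $r'>r$, inequality (8.1) bounds the sum by $Ce^{r'|U|^{1/s}}$ once $q$ is large. Hence $a\in\Gamma_{h,r}$, while $\operatorname{Op}_A(a)$ does not map $\Sigma_s$ into $\mathcal S_s$. ∎
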